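\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of convergence to equilibria]
{A short proof of convergence to equilibria for quasilinear parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the generalized principle of linearized stability of
Pr\"uss, Simonett and Zacher, under its original hypotheses. It rests on the
observation that, for large $T$, the time-$T$ map and a retraction onto the
manifold of equilibria differ by a contraction. No normal form and no maximal
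regularity on the half-line are needed. The same two maps settle the normally
hyperbolic case.
\end{abstract}
\maketitle

\section{Introduction}

Equilibria of parabolic equations often come in families, for instance because of
a symmetry. The linearization $A_0$ at such an equilibrium $u_*$ has a kernel, so
the classical principle of linearized stability \cite{Hen81,Lun95} does not apply.

Suppose, however, that the equilibria near $u_*$ form a $C^1$-manifold $\cE$
tangent to the whole kernel, that the eigenvalue $0$ is semi-simple, and that the
rest of the spectrum is stable. Pr\"uss, Simonett and Zacher
\cite[Theorem~2.1]{PSZ09} proved, for quasilinear problems with maximal
$L_p$-regularity and $C^1$-nonlinearities, that $u_*$ is then stable and that all
nearby solutions converge exponentially to points of $\cE$. This is their
{\em generalized principle of linearized stability}; see also
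\cite{PSZ09b} and \cite[Chapter~5]{PS16}.

Their proof transforms the equation into a {\em normal form}, a coupled system for
the components along and transversal to $\cE$. The new nonlinearities are
estimated, and maximal regularity with exponential weights on the half-line is
combined with an exit-time argument and a continuation criterion. The recent
versions for semilinear equations \cite{CDM25} and in interpolation spaces
\cite{MW26} follow the same plan. The stable foliation of \cite{PSW13} is obtained
from the implicit function theorem, but the fact that it fills a neighborhood of
$u_*$ is taken from \cite{PSZ09}.

Here we leave the equation as it is and compare two maps. One is the time-$T$ map
$S_T$, with derivative $e^{-TA_0}$ at $u_*$. The other is a retraction $\pi$ onto
$\cE$, whose derivative at $u_*$ is the spectral projection $P$ onto the kernel.
Both come from the inverse function theorem. As $e^{-TA_0}\to P$ for $T\to\infty$,
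the map $S_T-\pi$ is a contraction near $u_*$ if $T$ is large, and it vanishes on
$\cE$. So if $x$ is close to an equilibrium $e$, then $S_T(x)$ is closer, by a
fixed factor, to the equilibrium $\pi(x)$. Summing a geometric series gives global
existence, stability and convergence together.

Several of the ideas involved are old. Smooth dependence on the data is derived
from maximal regularity and the implicit function theorem in \cite{Ang90}; for
local existence in the $L_p$-setting see \cite{ClLi94,Pru03}. Convergence of orbits
of maps near manifolds of fixed points has been studied by means of invariant
manifolds in \cite{Aul84,HaRa92,BrPo97}. Changing the reference equilibrium after
each step of fixed length is familiar from the integrable case in geometric
analysis \cite{AlAl81,ChTi94,Ses06}. The closest recent argument known to us is
due to Stolarski and Waldron \cite[Section~2]{StWa26}. They also prove decay from
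one time interval to the next, and they also use that a $C^1$-function which
vanishes on $\cE$ and has derivative zero at $u_*$ is small compared with the
distance to $\cE$. They estimate $\dot u$ by a compactness argument, for second
order equations on closed manifolds with self-adjoint linearization; neither
compactness nor self-adjointness is available in the setting of \cite{PSZ09}.
Our contribution is the proof by way of $S_T-\pi$. The theorems are those of
\cite{PSZ09}.

Section~2 contains the proof of the main theorem. Apart from calculus in Banach
spaces, it quotes only three textbook facts about linear equations; existence and
uniqueness for the nonlinear problem are proved on the way. In Section~3 we treat
normally hyperbolic equilibria \cite[Theorem~6.1]{PSZ09}. There a telescoping sum
replaces the maximal regularity theory in the Besov spaces $B^\alpha_{1\infty}$
used in the original proof. We do not discuss the variant with nonlinear boundary
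conditions in \cite[Section~3]{PSZ09}.

\section{Convergence near normally stable equilibria}

Let $X_1\hookrightarrow X_0$ be a continuous and dense embedding of Banach spaces,
let $1<p<\infty$, and put $X_\gamma=(X_0,X_1)_{1-1/p,p}$. The norm of $X_j$ is
written $|\cdot|_j$, $j=0,\gamma,1$, and $\cB(X,Y)$ is the space of bounded linear
operators. We may regard all spaces as real, spectra being those of the
complexifications. We study
\begin{equation}\label{eq}
\dot u+A(u)u=F(u),\quad t>0,\qquad u(0)=u_0,
\end{equation}
where, for some open set $V\subset X_\gamma$,
\begin{equation}\label{AF}
(A,F)\in C^1(V,\cB(X_1,X_0)\times X_0).
\end{equation}
For $0<a<\infty$ let
\[
\EE_0(a)=L_p((0,a);X_0),\qquad \EE_1(a)=H^1_p((0,a);X_0)\cap L_p((0,a);X_1),
\]
the second space with the norm $\|\dot u\|_{\EE_0(a)}+\|u\|_{L_p((0,a);X_1)}$.
A solution on $[0,a]$ is a function $u\in\EE_1(a)$ with $u([0,a])\subset V$ that
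satisfies \eqref{eq} almost everywhere. A solution on $\R_+$ is a solution on every
$[0,a]$. An operator $H\in\cB(X_1,X_0)$ has {\em maximal $L_p$-regularity} if
$\dot w+Hw=f$, $w(0)=0$, has exactly one solution $w\in\EE_1(a)$ for each
$a<\infty$ and each $f\in\EE_0(a)$.

We use the following linear facts; see \cite[Section~III.4.10]{Ama95} for (L1),
\cite[Section~3.5]{PS16} for (L2), and \cite[Chapter~2]{Lun95} for (L3).
\begin{itemize}
\item[(L1)] $\EE_1(a)\hookrightarrow C([0,a];X_\gamma)$, and the trace
$w\mapsto w(0)$ maps $\EE_1(a)$ onto $X_\gamma$.
\item[(L2)] If $H$ has maximal $L_p$-regularity, then $-H$, with domain $X_1$,
generates an analytic $C_0$-semigroup on $X_0$.
\item[(L3)] If $-H$ generates an analytic $C_0$-semigroup on a Banach space $Y$,
then $\sigma(H)\cap\{\re z\le c\}$ is compact for all $c\in\R$, and
$\sup_{t\ge1}e^{\mu t}\|e^{-tH}\|_{\cB(Y,D(H))}<\infty$ for all
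$\mu<\inf\re\sigma(H)$.
\end{itemize}

Let $\cE=\{u\in V\cap X_1: A(u)u=F(u)\}$ be the set of equilibria. The
linearization at $u_*\in\cE$ is
\begin{equation}\label{A0}
A_0=A(u_*)+Q,\qquad Qv=(A'(u_*)v)u_*-F'(u_*)v.
\end{equation}
Since $Q\in\cB(X_\gamma,X_0)$, maximal regularity passes from $A(u_*)$ to $A_0$.
We recall the standard argument. Let $w=Gf$ solve $\dot w+A(u_*)w=f$, $w(0)=0$, on
$[0,a]$. As $w(t)$ depends only on $f|_{(0,t)}$, (L1) gives
$|(QGf)(t)|_0^p\le c\int_0^t|f(s)|_0^p\,ds$. Hence $\|(QG)^k\|^p\le(ca)^k/k!$ on
$\EE_0(a)$, so $I+QG$ is invertible, and $G(I+QG)^{-1}$ is the solution operator
for $A_0$.

We write $N(A_0)$ and $R(A_0)$ for the kernel and the range of $A_0$, and
$\C_\pm=\{z\in\C:\pm\re z>0\}$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem~2.1]{PSZ09}}]\label{th:stable}
Assume \eqref{AF}, let $u_*\in\cE$, and let $A(u_*)$ have maximal
$L_p$-regularity. Let $u_*$ be normally stable, that is,
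\begin{itemize}
\item[(i)] $\cE$ is an $m$-dimensional $C^1$-manifold in $X_1$ near $u_*$;
\item[(ii)] $T_{u_*}\cE=N(A_0)$;
\item[(iii)] $X_0=N(A_0)\oplus R(A_0)$;
\item[(iv)] $\sigma(A_0)\setminus\{0\}\subset\C_+$.
\end{itemize}
Then $\omega_0:=\inf\re\,(\sigma(A_0)\setminus\{0\})>0$, and for each
$\omega\in(0,\omega_0)$ there are $\delta,M>0$ with the following property. If
$|u_0-u_*|_\gamma<\delta$, then \eqref{eq} has a unique solution $u$ on $\R_+$, and
there is $u_\infty\in\cE$ with
\begin{equation}\label{main}
|u_\infty-u_*|_\gamma+e^{\omega t}|u(t)-u_\infty|_\gamma\le M|u_0-u_*|_\gamma,
\qquad t\ge0.
\end{equation}
In particular, $u_*$ is stable in $X_\gamma$.
\end{theorem}

\begin{proof}
(a) {\em The retraction.}
By (i)--(iii), the range of $A_0\in\cB(X_1,X_0)$ has finite codimension, so it is
closed. The projection $P$ onto $N(A_0)$ along $R(A_0)$ therefore belongs to
$\cB(X_0,X_1)$. By (i) and (ii) there is a $C^1$-map $\Psi$ from a neighborhood of
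$0\in\R^m$ into $X_1$, with values in $\cE$, such that $\Psi(0)=u_*$ and
$\Psi'(0):\R^m\to N(A_0)$ is an isomorphism. The map $g=P(\Psi-u_*)$ has
$g'(0)=\Psi'(0)$, so it has a local $C^1$-inverse on an open neighborhood $O$ of $0$
in $N(A_0)$. Put
\[
\pi(x)=\Psi\big(g^{-1}(P(x-u_*))\big),\qquad
x\in W:=\{x\in X_\gamma:P(x-u_*)\in O\}.
\]
Then $\pi\in C^1(W,X_\gamma)$ and $P\pi(x)=Px$. Since $\pi(x)$ depends only on $Px$,
we have
\begin{equation}\label{pi}
\pi(W)\subset\cE\cap W,\qquad \pi\circ\pi=\pi,\qquad \pi(u_*)=u_*,\qquad
\pi'(u_*)=P.
\end{equation}

\medskip\noindent
(b) {\em The time-$T$ map.}
Fix any $T>0$. On the open set of all $u\in\EE_1(T)$ with $u([0,T])\subset V$
consider
\[
\Phi(u)=\big(\dot u+A(u)u-F(u),\,u(0)\big)\in\EE_0(T)\times X_\gamma .
\]
This map is $C^1$. Indeed, by \eqref{AF} and compactness of $[0,T]$, the
substitution $u\mapsto(A(u),F(u))$ is $C^1$ from $C([0,T];V)$ to
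$C([0,T];\cB(X_1,X_0)\times X_0)$, and the pointwise product is bounded and bilinear
from $C([0,T];\cB(X_1,X_0))\times L_p((0,T);X_1)$ to $\EE_0(T)$. At the constant
function $u_*$ we have $\Phi(u_*)=(0,u_*)$ and
$\Phi'(u_*)w=(\dot w+A_0w,w(0))$. This derivative is an isomorphism, by (L1) and
maximal regularity of $A_0$. So $\Phi$ maps a ball in $\EE_1(T)$, with center $u_*$
and radius $2\kappa$ say, diffeomorphically onto a neighborhood of $(0,u_*)$.

For $x$ in a small open ball $B_1\subset X_\gamma$ around $u_*$, the function
$S(x)=\Phi^{-1}(0,x)$ is thus a solution on $[0,T]$ with initial value $x$, and
$\|S(x)-u_*\|_{\EE_1(T)}<\kappa$. Write $S_t(x)=S(x)(t)$. The map $S$ is $C^1$, and
$S'(u_*)x=\Phi'(u_*)^{-1}(0,x)$. By (L1) and (L2), the maps $S_t:B_1\to X_\gamma$
are $C^1$ and, if $B_1$ is small enough,
\begin{equation}\label{S}
S_T'(u_*)=e^{-TA_0},\qquad |S_t(x)-S_t(\bar x)|_\gamma\le K|x-\bar x|_\gamma
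\quad(x,\bar x\in B_1,\ 0\le t\le T)
\end{equation}
with some constant $K$.

For uniqueness, let $v$ be any solution with $v(0)=x\in B_1$. For small $\tau>0$ we
have $v(\tau)\in B_1$ and $\|v-u_*\|_{\EE_1(\tau)}<\kappa$. Continuing
$v|_{[0,\tau]}$ by $S_{t-\tau}(v(\tau))$ gives a solution on $[0,T]$ in the ball of
radius $2\kappa$, where $\Phi$ is injective. Hence $v=S(x)$ on $[0,\tau]$. Applying
this at the last time up to which two solutions agree, we see that a solution with
values in $B_1$ coincides with every solution having the same initial value, as
long as both exist. In particular,
\begin{equation}\label{fix}
S_t(e)=e\qquad(e\in\cE\cap B_1,\ 0\le t\le T).
\end{equation}
From now on $B=\{x:|x-u_*|_\gamma<r\}$ denotes a ball so small that
$S_t(B)\subset B_1\cap W$ for $0\le t\le T$. Given $u_0\in B$, define
\begin{equation}\label{orbit}
u_{n+1}=S_T(u_n),\qquad u(nT+s)=S_s(u_n)\quad(0\le s\le T),
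\end{equation}
for as long as $u_n\in B$. On its interval of definition, $u$ is the unique
solution of \eqref{eq}.

\medskip\noindent
(c) {\em The contraction.}
By (iii), $A_0$ is the direct sum of the zero operator on $N(A_0)$ and an invertible
operator in $R(A_0)$, whose spectrum is $\sigma(A_0)\setminus\{0\}$. We apply (L3)
to the latter. Together with (iv) it shows that $\omega_0>0$ and that, for
$\mu<\omega_0$,
\[
\|e^{-tA_0}-P\|_{\cB(X_\gamma)}=\|e^{-tA_0}(I-P)\|_{\cB(X_\gamma)}=O(e^{-\mu t})
\quad\text{as }t\to\infty.
\]
Given $\omega\in(0,\omega_0)$, we can therefore fix $T$ such that
$\|e^{-TA_0}-P\|_{\cB(X_\gamma)}<\theta:=e^{-\omega T}$. By \eqref{pi} and
\eqref{S}, $e^{-TA_0}-P$ is the derivative of $S_T-\pi$ at $u_*$. So for small $r$
the map $S_T-\pi$ has Lipschitz constant $\theta$ on $B$, and, after enlarging $K$,
the map $\pi$ has Lipschitz constant $K$ on $B$. If $e\in B$ and $\pi(e)=e$, then
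$e\in\cE$, and $(S_T-\pi)(e)=0$ by \eqref{fix}. For such $e$ and all $x\in B$ we
obtain
\begin{equation}\label{key}
|S_T(x)-\pi(x)|_\gamma\le\theta|x-e|_\gamma,\qquad
|\pi(x)-e|_\gamma\le K|x-e|_\gamma .
\end{equation}

\medskip\noindent
(d) {\em The iteration.}
Let $C=1+K/(1-\theta)$, and suppose $d:=|u_0-u_*|_\gamma<\delta:=r/C$. Along with
\eqref{orbit} define $e_0=u_*$ and $e_{n+1}=\pi(u_n)$, so that $\pi(e_n)=e_n$. If
$u_k,e_k\in B$ for all $k\le n$, then \eqref{key} with $(x,e)=(u_k,e_k)$ yields
\[
|u_{k+1}-e_{k+1}|_\gamma\le\theta^{k+1}d,\qquad
|e_{k+1}-e_k|_\gamma\le K\theta^kd\qquad(k\le n).
\]
Hence $e_{n+1}$ and $u_{n+1}$ are within distance $Cd<r$ of $u_*$. By induction
these estimates hold for all $k$, and $u$ exists on $\R_+$. They show that $(e_n)$
and $(u_n)$ have a common limit $u_\infty$, with
\[
|u_\infty-u_*|_\gamma\le Cd,\qquad |u_n-u_\infty|_\gamma\le C\theta^nd.
\]
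Passing to the limit in $e_{n+1}=\pi(u_n)$ gives $u_\infty=\pi(u_\infty)\in\cE$.
Finally, for $t=nT+s$ with $0\le s\le T$, \eqref{S} and \eqref{fix} imply
\[
|u(t)-u_\infty|_\gamma=|S_s(u_n)-S_s(u_\infty)|_\gamma\le KC\theta^nd
\le KCe^{\omega T}e^{-\omega t}d .
\]
This proves \eqref{main}.
\end{proof}

\begin{remarks}
(a) If $N(A_0)=\{0\}$, then $\pi\equiv u_*$, and the argument reduces to the usual
proof of linearized stability, in which $S_T$ itself is a contraction. Subtracting
$\pi$ is the only change that a manifold of equilibria requires.

\smallskip
(b) Maximal regularity is used only on bounded intervals, to obtain the semigroup
and to invert $\Phi'(u_*)$. Steps (c) and (d) do not refer to the nonlinear
equation except through \eqref{pi}, \eqref{S} and \eqref{fix}.

\smallskip
(c) Only the existence of $\Psi$ was taken from (i) and (ii). We did not use that
$\Psi$ parametrizes all equilibria near $u_*$. Steps (a) and (b) do not use (iv).
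\end{remarks}

\section{Convergence near normally hyperbolic equilibria}

We keep the setting of Section~2 and now allow unstable spectrum. Distances are
measured in $X_\gamma$.

\begin{theorem}[{\cite[Theorem~6.1]{PSZ09}}]\label{th:hyp}
Assume the hypotheses of Theorem~\ref{th:stable}, with {\rm (iv)} replaced by
\[
\sigma(A_0)\cap i\R=\{0\},\qquad \sigma_u:=\sigma(A_0)\cap\C_-\ne\emptyset .
\]
Then $u_*$ is unstable in $X_\gamma$ and in $X_0$: there are $\varepsilon>0$ and
initial values arbitrarily close to $u_*$ in $X_1$ whose solutions satisfy
$|u(t)-u_*|_0\ge\varepsilon$ at some time $t$. Moreover, if $\rho>0$ is small enough
and $|u_0-u_*|_\gamma<\rho$, then for the solution $u$ of \eqref{eq} either
\begin{itemize}
\item $\dist(u(t_0),\cE)>\rho$ at some time $t_0>0$, or
\item $u$ is global and converges exponentially in $X_\gamma$ to a point of $\cE$.
\end{itemize}
\end{theorem}

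The proof uses an indefinite Lyapunov function, a classical device in hyperbolic
dynamics; see for instance \cite{Lew80}.

\begin{proof}
(a) {\em The linear flow.}
Let $P$, $\pi$, $S_t$ and $u_n$ be as in steps (a) and (b) of the previous proof,
with $T$ still to be chosen. By (iii) and (L3), the set $\sigma_u$ is compact, and
$\sigma_s:=\sigma(A_0)\cap\C_+$ has $\inf\re\sigma_s>0$. The corresponding spectral
projections satisfy $P+P^s+P^u=I$ and $0\ne P^u\in\cB(X_0,X_1)$. On $P^uX_0$ the
operator $A_0$ is bounded and $e^{tA_0}$ decays exponentially, while on $P^sX_0$ we
can apply (L3). So we may fix $T$ such that $L=e^{-TA_0}$ satisfies
\[
|P^uLx|_\gamma\ge2|P^ux|_\gamma,\qquad |P^sLx|_\gamma\le\tfrac12|P^sx|_\gamma,
\qquad x\in X_\gamma .
\]
The function $q(x)=|P^ux|_\gamma-|P^sx|_\gamma$ is Lipschitz on $X_\gamma$, with
constant $\ell>0$ say, and
\begin{equation}\label{q}
q(Lx)-q(x)\ge\tfrac12|x|_\gamma\qquad\text{if }Px=0 .
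\end{equation}

\medskip\noindent
(b) {\em The Lyapunov function.}
For $x\in W$ put $y(x)=x-\pi(x)$ and $\Lambda(x)=q(y(x))$. Note that $Py(x)=0$. The
$C^1$-map $Z=y\circ S_T-Ly$ has derivative $(I-P)L-L(I-P)=0$ at $u_*$. For $x$ near
$u_*$ we have $Z(\pi(x))=0$ by \eqref{pi} and \eqref{fix}, and so
\[
|Z(x)|_\gamma=|Z(x)-Z(\pi(x))|_\gamma\le\frac1{4\ell}|y(x)|_\gamma .
\]
Together with \eqref{q} this gives, for $x$ near $u_*$,
\begin{equation}\label{Lyap}
\Lambda(S_T(x))-\Lambda(x)\ge\tfrac14|y(x)|_\gamma .
\end{equation}
By \eqref{fix} and \eqref{Lyap}, $y$ vanishes at all equilibria near $u_*$ in
$X_\gamma$. Hence we may choose the radius $r$ of $B$ so small that \eqref{Lyap}
holds on $B$ and that, for some $C\ge1$, all $x\in B$ and $0\le t\le T$,
\begin{equation}\label{three}
|\Lambda(x)|\le C|y(x)|_\gamma,\quad |S_t(x)-x|_\gamma\le C|y(x)|_\gamma,\quad
|y(x)|_\gamma\le C\dist(x,\cE).
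\end{equation}
The first inequality is clear. The second follows from \eqref{S}, because
$S_t(x)-x=S_t(x)-S_t(\pi(x))-y(x)$. For the third, note that only equilibria within
distance $2r$ of $u_*$ matter for $\dist(x,\cE)$, and that on the ball of this
radius $y$ is Lipschitz and vanishes on $\cE$.

Write $a_k=|y(u_k)|_\gamma$. If $u_0,\dots,u_{n-1}\in B$ and $0\le j\le n$, then
\eqref{three} and \eqref{Lyap} yield
\begin{equation}\label{sum}
|u_n-u_j|_\gamma\le C\sum_{k=j}^{n-1}a_k,\qquad
\sum_{k=j}^{n-1}a_k\le4\big(\Lambda(u_n)-\Lambda(u_j)\big).
\end{equation}

\medskip\noindent
(c) {\em Convergence.}
Let $C_1=1+C(8C^2+C)$ and $\rho<r/C_1$. Suppose that $|u_0-u_*|_\gamma<\rho$ and
that the first alternative fails. If $u_0,\dots,u_n\in B$, then \eqref{three} gives
$a_k\le C\rho$ and $|\Lambda(u_k)|\le C^2\rho$ for $k\le n$. Thus, by \eqref{sum},
\[
\sum_{k=0}^na_k\le(8C^2+C)\rho,\qquad |u_{n+1}-u_*|_\gamma\le C_1\rho<r .
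\]
By induction all $u_n$ lie in $B$, the solution is global, and the tails
$s_j=\sum_{k\ge j}a_k$ are finite. In particular $a_n\to0$ and $\Lambda(u_n)\to0$.
Letting $n\to\infty$ in \eqref{sum}, we get
\[
s_j\le-4\Lambda(u_j)\le4Ca_j=4C(s_j-s_{j+1}),
\]
so that $s_j\le(1-\frac1{4C})^js_0$. By \eqref{sum}, $u_n$ converges to some
$u_\infty\in B$. Since $y(u_\infty)=0$, we have $u_\infty\in\cE$. Finally,
$|u(jT+t)-u_\infty|_\gamma\le Ca_j+Cs_j\le2Cs_j$ for $0\le t\le T$, so the
convergence is exponential.

\medskip\noindent
(d) {\em Instability.}
Take $u_0=u_*+h$ with $h\in P^uX_0$ and $0<|h|_\gamma<r$; such $h$ can be
arbitrarily small in $X_1$. Then $\pi(u_0)=u_*$ and $\Lambda(u_0)=|h|_\gamma>0$.
While $u_k\in B$, \eqref{Lyap} and \eqref{three} give
$\Lambda(u_{k+1})\ge(1+\frac1{4C})\Lambda(u_k)$. As $\Lambda$ is bounded on $B$,
there is a first $n$ with $u_n\notin B$. For this $n$, \eqref{sum} implies
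\[
r\le|u_n-u_*|_\gamma\le|h|_\gamma+4C\big(\Lambda(u_n)-|h|_\gamma\big)
\le4C\Lambda(u_n).
\]
We may assume that the neighborhood $O$ in the definition of $\pi$ was chosen so
small that $\Psi\circ g^{-1}$ is Lipschitz on it. Since $P,P^u\in\cB(X_0,X_1)$ and
$u_n\in W$, it follows that
\[
\Lambda(u_n)\le|P^u(u_n-u_*)|_\gamma+|P^u(\pi(u_n)-u_*)|_\gamma\le c|u_n-u_*|_0,
\]
with $c$ independent of $h$. Hence $|u(nT)-u_*|_0\ge\varepsilon:=r/(4Cc)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlAl81} W.K. Allard, F.J. Almgren,
On the radial behavior of minimal surfaces and the uniqueness of their tangent
cones. {\em Ann. of Math.} {\bf 113} (1981), 215--265.

\bibitem{Ama95} H. Amann,
{\em Linear and Quasilinear Parabolic Problems, Vol.~I}. Birkh\"auser, 1995.

\bibitem{Ang90} S.B. Angenent,
Nonlinear analytic semiflows.
{\em Proc. Roy. Soc. Edinburgh Sect. A} {\bf 115} (1990), 91--107.

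\bibitem{Aul84} B. Aulbach,
{\em Continuous and Discrete Dynamics near Manifolds of Equilibria}.
Lecture Notes in Math. 1058, Springer, 1984.

\bibitem{BrPo97} P. Brunovsk\'y, P. Pol\'a\v{c}ik,
On the local structure of $\omega$-limit sets of maps.
{\em Z. Angew. Math. Phys.} {\bf 48} (1997), 976--986.

\bibitem{CDM25} F. Cellarosi, A. Dutta, G. Mazzone,
Asymptotic stability of solutions to semilinear evolution equations in Banach
spaces. arXiv:2506.21437 (2025).

\bibitem{ChTi94} J. Cheeger, G. Tian,
On the cone structure at infinity of Ricci flat manifolds with Euclidean volume
growth and quadratic curvature decay.
{\em Invent. Math.} {\bf 118} (1994), 493--571.

\bibitem{ClLi94} Ph. Cl\'ement, S. Li,
Abstract parabolic quasilinear equations and application to a groundwater flow
problem. {\em Adv. Math. Sci. Appl.} {\bf 3} (1993/94), 17--32.

\bibitem{HaRa92} J.K. Hale, G. Raugel,
Convergence in gradient-like systems with applications to PDE.
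{\em Z. Angew. Math. Phys.} {\bf 43} (1992), 63--124.

\bibitem{Hen81} D. Henry,
{\em Geometric Theory of Semilinear Parabolic Equations}.
Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Lew80} J. Lewowicz,
Lyapunov functions and topological stability.
{\em J. Differential Equations} {\bf 38} (1980), 192--209.

\bibitem{Lun95} A. Lunardi,
{\em Analytic Semigroups and Optimal Regularity in Parabolic Problems}.
Birkh\"auser, 1995.

\bibitem{MW26} B.-V. Matioc, Ch. Walker,
Linearized stability of non-isolated equilibria of quasilinear parabolic problems
in interpolation spaces. arXiv:2603.03833 (2026).

\bibitem{Pru03} J. Pr\"uss,
Maximal regularity for evolution equations in $L_p$-spaces.
{\em Conf. Semin. Mat. Univ. Bari} {\bf 285} (2003), 1--39.

\bibitem{PS16} J. Pr\"uss, G. Simonett,
{\em Moving Interfaces and Quasilinear Parabolic Evolution Equations}.
Monographs in Mathematics 105, Birkh\"auser, 2016.

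\bibitem{PSW13} J. Pr\"uss, G. Simonett, M. Wilke,
Invariant foliations near normally hyperbolic equilibria for quasilinear parabolic
problems. {\em Adv. Nonlinear Stud.} {\bf 13} (2013), 231--243; arXiv:1206.1162.

\bibitem{PSZ09} J. Pr\"uss, G. Simonett, R. Zacher,
On convergence of solutions to equilibria for quasilinear parabolic problems.
{\em J. Differential Equations} {\bf 246} (2009), 3902--3931; arXiv:0807.1539.

\bibitem{PSZ09b} J. Pr\"uss, G. Simonett, R. Zacher,
On normal stability for nonlinear parabolic equations.
{\em Discrete Contin. Dyn. Syst.} Suppl. (2009), 612--621; arXiv:0811.1784.

\bibitem{Ses06} N. \v{S}e\v{s}um,
Linear and dynamical stability of Ricci-flat metrics.
{\em Duke Math. J.} {\bf 133} (2006), 1--26.

\bibitem{StWa26} M. Stolarski, A. Waldron,
Integrable deformations and stability of the Ricci flow. arXiv:2604.15198 (2026).

\end{thebibliography}

\end{document}
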